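\documentclass[11pt]{article}

\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{xcolor}
\usepackage{geometry}

\newcommand{\pair}[1]{\left\langle#1\right\rangle}
\newcommand{\ldef}[1]{\textcolor{purple}{\textit{#1}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Multiplicative monotonicity of inverse\\ Kazhdan-Lusztig polynomials}
\author{Claude}
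\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
\noindent
We prove that the inverse Kazhdan-Lusztig polynomials of any Coxeter system are supermultiplicative along faces of Bruhat intervals.
The case of an edge is Baine's monotonicity theorem.
The proof is a wall-crossing argument for Rouquier complexes, and it also applies to ordinary and parabolic polynomials.
We show that the face condition cannot be relaxed to the existence of joins.
\end{abstract}

\section{Introduction}

The Kazhdan-Lusztig polynomials $h_{y,x}$ of a Coxeter system, and the inverse polynomials $h^{y,x}$, have non-negative coefficients \cite{EW14}.
Each family also grows when the Bruhat interval is extended at the appropriate end.
If $z\leq y\leq x$, and $\preceq$ compares polynomials coefficient by coefficient, then
\[
v^{\ell(y)-\ell(z)}\,h_{y,x}\preceq h_{z,x}
\qquad\text{and}\qquad
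v^{\ell(x)-\ell(y)}\,h^{z,y}\preceq h^{z,x}.
\]
The first inequality is due, in increasing generality, to Irving, Braden and MacPherson, and Plaza \cite{Irv88,BM01,Pla17}.
The second was established for arbitrary Coxeter systems by Baine \cite[Theorem 1]{Bai24}.\footnote{The power of $v$ is printed on the other side in \cite{Bai24}. The form given here is the one proved there.}

The monomial $v^{\ell(x)-\ell(y)}$ is only the leading term of $h^{y,x}$, and one would like to replace it by the whole polynomial.
For the $g$-polynomials of polytopes this is Kalai's inequality, first proved for rational polytopes in \cite{BM99}.
For Bruhat intervals some hypothesis is unavoidable, since $h^{\id,x}=v^{\ell(x)}$ for every $x$.

Our hypothesis is the following.
Let $V$ be a real realisation of $W$, write $\alpha_t\in V$ for the positive root of a reflection $t$, and let $\hgt:V\to\R$ be a linear form taking the value $1$ on each simple root.
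A \ldef{section} on $[z,x]$ is a function $\sigma:[z,x]\to V$ such that $\sigma(tu)-\sigma(u)\in\R\alpha_t$ whenever $u$ and $tu$ lie in $[z,x]$.
A \ldef{face} of $[z,x]$ is the set on which $\hgt\circ\,\sigma$ attains its minimum, for some section $\sigma$.
For example, the sections $u\mapsto u\mu$ with $\mu\in V$ give the faces of a Bruhat interval polytope.
For finite $W$ these faces are known to be subintervals \cite{TW15,CDM21}.

\begin{thm}
\label{Theorem: product}
Let $(W,S)$ be any Coxeter system and let $z\leq y\leq x$.
\begin{enumerate}
\item If $[y,x]$ is a face of $[z,x]$, then $h^{z,y}\,h^{y,x}\preceq h^{z,x}$.
\item If $[z,y]$ is a face of $[z,x]$, then $h_{z,y}\,h_{y,x}\preceq h_{z,x}$.
\end{enumerate}
\end{thm}

When $x$ covers $y$ the hypothesis of (1) always holds (Lemma \ref{Lemma: faces}), so Baine's theorem follows by applying (1) along a saturated chain.
Theorem \ref{Theorem: product} is in turn a consequence of a finer statement: the Kazhdan-Lusztig inversion formula, truncated to a face, has a definite sign.

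\begin{thm}
\label{Theorem: truncation}
Let $(W,S)$ be any Coxeter system and let $z\leq y\leq x$.
\begin{enumerate}
\item If $[y,x]$ is a face of $[z,x]$, then for all $u\in[z,x]$ and $w\in[y,x]$,
\[
N_{u,w}:=\sum_{p\in[y,x]}(-1)^{\ell(w)-\ell(p)}\,h^{u,p}\,h_{p,w}\succeq 0.
\]
\item If $[z,y]$ is a face of $[z,x]$, then for all $u\in[z,y]$ and $w\in[z,x]$,
\[
N'_{u,w}:=\sum_{p\in[z,y]}(-1)^{\ell(p)-\ell(u)}\,h^{u,p}\,h_{p,w}\succeq 0.
\]
\end{enumerate}
\end{thm}

For an edge $\{y,x\}$, part (1) says $h^{z,x}-vh^{z,y}\succeq0$.
For a square face $\{y,c,c',x\}$ it gives the second-order inequality
\[
h^{z,x}-v\,h^{z,c}-v\,h^{z,c'}+v^2\,h^{z,y}\succeq 0,
\]
and larger faces give inequalities of higher order.

It is natural to ask for a hypothesis that only involves the poset.
There is an obvious candidate, which holds for every $y$ in a lattice and for every coatom $y$.
It is necessary for Theorem \ref{Theorem: truncation}(1), but it does not suffice even for Theorem \ref{Theorem: product}(1).

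\begin{thm}
\label{Theorem: joins}
If $N_{u,w}\succeq0$ for all $u\in[z,x]$ and $w\in[y,x]$, then $y$ has a join in $[z,x]$ with every element of $[z,x]$.
On the other hand, there is a Coxeter system of rank $4$ with elements $z\leq y\leq x$ such that all these joins exist and $h^{z,y}h^{y,x}\not\preceq h^{z,x}$.
\end{thm}

We do not give a condition that is both necessary and sufficient.

Besides edges, two families of faces have been treated before.
The first consists of cosets of standard parabolic subgroups.
For Weyl groups, Billey and Braden \cite{BiB03} proved Theorem \ref{Theorem: product}(2) for these cosets by hyperbolic localisation, together with a bound at $v=1$ for all parabolic subgroups.
For these cosets Theorem \ref{Theorem: truncation}(2) is the hybrid positivity of Grojnowski and Haiman \cite{GH07}, extended to all Coxeter systems by Xie and Zhou \cite{XZ26}, and Theorem \ref{Theorem: truncation}(1) is the inverse hybrid positivity of Gan, Xie and Zhou \cite{GXZ26}.
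The second family occurs in intervals that are lattices.
Gao and Gui \cite{GG26} recently used sections, which go back to Dyer and Patimo (see \cite{Pat21}), to show that such an interval is the face lattice of a polytope.
They deduced $h_{z,y}h_{y,x}\preceq h_{z,x}$ for lattices from Kalai's inequality.
By Lemma \ref{Lemma: faces}, these inequalities are all instances of Theorems \ref{Theorem: product} and \ref{Theorem: truncation}.
A general face is not a coset, and a general interval is not a lattice.

Baine's theorem reflects an injection between Rouquier complexes, whose cokernel is an indecomposable Soergel bimodule extended by zero from an edge.
We show that extension by zero from any face $[y,x]$ preserves perversity, up to summands not indexed by $[z,x]$.
To do so we use a section to attach a sign to each letter of an expression, and then move the section along a line so that the signs change one at a time.
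This is a categorical counterpart of Dyer's use of reflection orders \cite{Dye93}, and the resulting complexes generalise Rouquier complexes of the kind studied by Gobet \cite{Gob17}.

Sections 2 and 3 collect what we need about Hecke algebras and Hecke categories.
Section 4 relates sections to expressions and gives examples of faces.
Section 5 contains the wall-crossing argument and the proof of Theorem \ref{Theorem: truncation}.
Theorem \ref{Theorem: joins} is proved in section 6, and parabolic polynomials are treated in section 7.

\section{Hecke algebras}

Here we fix conventions and deduce Theorem \ref{Theorem: product} from Theorem \ref{Theorem: truncation}.
Each Bruhat interval lies in a standard parabolic subgroup of finite rank, so we assume throughout that $S$ is finite.
Our reference for the Bruhat order is \cite{BB05}.

Let $H$ be the \ldef{Hecke algebra} of $(W,S)$ over $\Z[v,v^{-1}]$, with standard basis $\{\delta_x\}$ and Kazhdan-Lusztig basis $\{b_x\}$, normalised as in \cite{Soe97} so that $b_s=\delta_s+v$.
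Our polynomials are defined by
\[
b_x=\sum_y h_{y,x}\,\delta_y,
\qquad\qquad
\delta_x=\sum_y(-1)^{\ell(x)-\ell(y)}\,h^{y,x}\,b_y .
\]
Both $h_{y,x}$ and $h^{y,x}$ vanish unless $y\leq x$.
If $y\leq x$ they are monic of degree $\ell(x)-\ell(y)$, and all their exponents have the parity of $\ell(x)-\ell(y)$.
They are unchanged when $x$ and $y$ are both inverted.

Fix $z\leq y\leq x$ and define $N_{u,w}$ and $N'_{u,w}$ as in Theorem \ref{Theorem: truncation}, with no assumption on faces.
The two changes of basis above are mutually inverse, and remain so when restricted to an interval.
Hence
\begin{align}
\label{Equation: expansion}
h^{u,p}=\sum_{w\in[y,x]}N_{u,w}\,h^{w,p}\quad(p\in[y,x]),
\qquad\qquad
h_{z,x}=\sum_{u\in[z,y]}h_{z,u}\,N'_{u,x}.
\end{align}

\begin{proof}[Proof of Theorem \ref{Theorem: product}, assuming Theorem \ref{Theorem: truncation}]
For (1), take $u=z$ and $p=x$ in the first sum of (\ref{Equation: expansion}).
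Every term has non-negative coefficients, and the term with $w=y$ is $h^{z,y}h^{y,x}$.
For (2), use the second sum, in which the term with $u=y$ is $h_{z,y}h_{y,x}$.
\end{proof}

\section{Hecke categories}

We now recall the results on Soergel bimodules that we use, and set up a form of perversity which ignores everything that is not above a given element.

\subsection{Preliminaries}

Let $V$ be the finite-dimensional real realisation of \cite[\S3.1]{EW14}.
It has linearly independent simple roots $\alpha_s\in V$ and linearly independent simple coroots $\alpha_s^\vee\in V^*$, with $\pair{\alpha_s^\vee,\alpha_t}=-2\cos(\pi/m_{st})$ and $s\xi=\xi-\pair{\alpha_s^\vee,\xi}\alpha_s$.
Fix $\rho\in V$ with $\pair{\alpha_s^\vee,\rho}=1$ for all $s\in S$.
If $u<tu$, then $u\rho-tu\rho$ is a positive multiple of $\alpha_t$.
Thus
\begin{align}
\label{Equation: rho}
\hgt(u\rho)>\hgt(w\rho)\qquad\text{whenever }u<w .
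\end{align}

Let $R$ be the symmetric algebra of $V$, and let $\cD$ be the bounded homotopy category of Soergel bimodules over $R$.
It has a grading shift $(1)$ and a cohomological shift $[1]$.
A complex $M$ has a class $[M]=\sum_i(-1)^i[M^i]$ in $H$, with $[M(1)]=v[M]$.
By \cite[Theorem 1.1]{EW14} the indecomposable bimodules $B_x$ satisfy $[B_x]=b_x$, and their degree zero endomorphisms are scalars.

Put $F_s=(B_s\to R(1))$ and $F_s^{-1}=(R(-1)\to B_s)$, with $B_s$ in cohomological degree $0$.
These complexes are mutually inverse and satisfy the braid relations \cite[\S9]{Rou06}.
They fit into distinguished triangles
\begin{align}
\label{Equation: triangles}
R(1)[-1]\to F_s\to B_s\to R(1),
\qquad
R(-1)\to B_s\to F_s^{-1}\to R(-1)[1].
\end{align}
For a reduced expression $x=s_1\cdots s_k$, the \ldef{Rouquier complexes} are $\Delta_x=F_{s_1}\otimes\dots\otimes F_{s_k}$ and $\nabla_x=F_{s_1}^{-1}\otimes\dots\otimes F_{s_k}^{-1}$.
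We have $[\Delta_x]=\delta_x$.
We rely on two theorems about them.
\begin{enumerate}
\item[(A)] \cite[Theorem 6.9]{EW14} The minimal complex of $\Delta_x$ is zero in negative degrees, is $B_x$ in degree $0$, and in degree $i>0$ is a sum of bimodules $B_u(i)$ with $u<x$. By duality, the same holds for $\nabla_x$ with positive and negative degrees exchanged.
\item[(B)] \cite[Theorem 1.1]{LW14} If $u\neq w$, then $\Hom_{\cD}(\Delta_u,\nabla_w(n)[i])=0$ for all $n$ and $i$.
\end{enumerate}

\subsection{Truncation}

We write $\pair{\,\cdots}$ for the smallest strictly full triangulated subcategory of $\cD$ which is stable under $(\pm1)$ and contains the listed objects.
For such a subcategory $\cC$, we write $M\equiv M'\bmod\cC$ if $M$ and $M'$ are joined by a zigzag of morphisms whose cones lie in $\cC$.

Let $\Lambda\subseteq W$ be a lower set for the Bruhat order.
By (A) and induction on length,
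\[
\cD_\Lambda:=\pair{B_u\mid u\in\Lambda}=\pair{\Delta_u\mid u\in\Lambda}=\pair{\nabla_u\mid u\in\Lambda}.
\]
The subcategories $\pair{\Delta_u\mid u\notin\Lambda}$ and $\cD_\Lambda$ generate $\cD$, and by (B) there are no non-zero morphisms from the first to the second.
They therefore form a semiorthogonal decomposition.
So there are triangulated functors $\sL_\Lambda$ and $\sR_\Lambda$, with values in the first and second subcategory respectively, and distinguished triangles
\[
\sL_\Lambda M\to M\to\sR_\Lambda M\to\sL_\Lambda M[1].
\]
Each functor is the identity on its own subcategory and zero on the other, and both commute with $(1)$.
If $[M]=\sum_p a_p\delta_p$, then $[\sL_\Lambda M]=\sum_{p\notin\Lambda}a_p\delta_p$ and $[\sR_\Lambda M]=\sum_{p\in\Lambda}a_p\delta_p$.

\subsection{Perversity above an element}

For $u\in W$ and $k\in\Z$, consider the additive functor sending a Soergel bimodule $B$ to the quotient of $\Hom(B_u(k),B)$ by the radical.
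Apply it termwise to a complex $M$, and let $H^i_{u,k}(M)$ be the $i$-th cohomology of the result.
These functors take distinguished triangles to long exact sequences.
The dimension of $H^i_{u,k}(M)$ is the multiplicity of $B_u(k)$ in degree $i$ of the minimal complex of $M$.
In particular, the coefficient of $b_u$ in $[M]$ is
\begin{align}
\label{Equation: character}
\sum_{i,k}(-1)^i\,v^k\dim H^i_{u,k}(M).
\end{align}

From now on we fix $z\leq x$, and put $\cD_0=\pair{B_u\mid u\not\geq z}$.
Let $\cT^{\leq0}$ (respectively $\cT^{\geq0}$) consist of those $M$ with $H^i_{u,k}(M)=0$ for all $u\geq z$ and all $i>k$ (respectively $i<k$).
We call $M$ \ldef{perverse above $z$} if it lies in both.
Both classes are closed under extensions, under $(n)[-n]$, and under equivalence modulo $\cD_0$.
Moreover $\cT^{\leq0}$ is closed under $(1)$ and $[1]$, and $\cT^{\geq0}$ under their inverses.
By (A), every $\Delta_w$ and $\nabla_w$ is perverse above $z$.

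The next lemma describes a single change of sign.

\begin{lem}
\label{Lemma: sign change}
Let $X,Y\in\cD$ and $s\in S$, and put $F^\pm=X\otimes F_s^{\pm1}\otimes Y$ and $G=X\otimes Y$.
Then $F^+\equiv F^-\bmod\pair{G}$.
If $G$ is perverse above $z$, then
\[
F^+\in\cT^{\leq0}\Longrightarrow F^-\in\cT^{\leq0}
\qquad\text{and}\qquad
F^-\in\cT^{\geq0}\Longrightarrow F^+\in\cT^{\geq0}.
\]
\end{lem}

\begin{proof}
Put $C=X\otimes B_s\otimes Y$.
By (\ref{Equation: triangles}) there are morphisms $F^+\to C\to F^-$ with cones $G(1)$ and $G(-1)[1]$, which proves the first claim.
The same triangles show that $C$ is an extension of $F^+$ and $G(1)$, and that $F^-$ is an extension of $C$ and $G(-1)[1]$.
This gives the first implication.
For the second, $C$ is also an extension of $G(-1)$ and $F^-$, and $F^+$ is an extension of $G(1)[-1]$ and $C$.
\end{proof}

\section{Sections and faces}

In order to use a section in $\cD$, we first transfer it from the interval to an expression.
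This also allows us to exhibit the faces mentioned in the introduction.
For $\mu\in V$ we write $\sigma_\mu$ for the section $u\mapsto u\mu$.

\subsection{Decorated expressions}

A \ldef{decorated expression} is a sequence $\bw=(\xi_0,s_1,\xi_1,\dots,s_k,\xi_k)$ with $s_i\in S$ and $\xi_i\in V$.
Its \ldef{product} is $s_1\cdots s_k$.
For $\be\in\{0,1\}^k$ put
\[
w^{\be}_j=s_1^{e_1}\cdots s_j^{e_j},\qquad w^{\be}=w_k^{\be},\qquad f(\be)=\sum_{j=0}^k w^{\be}_j\,\xi_j .
\]
Define $\eta_k=\xi_k$ and $\eta_{i-1}=\xi_{i-1}+s_i\eta_i$.
The \ldef{weight} of the $i$-th letter is $\omega_i=\pair{\alpha_{s_i}^\vee,\eta_i}$.
Substituting $\xi_{i-1}=\eta_{i-1}-s_i\eta_i$ in the definition of $f$ gives
\begin{align}
\label{Equation: weights}
f(\be)=\eta_0+\sum_{i\,:\,e_i=0}\omega_i\;w^{\be}_{i-1}\alpha_{s_i}.
\end{align}
We say that $\bw$ is \ldef{adapted} to a section $\sigma$ on $[z,x]$ if $w^{\be}\leq x$ for all $\be$, and $f(\be)=\sigma(w^{\be})$ whenever $w^{\be}\geq z$.
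We need two operations.
\begin{itemize}
\item To \ldef{delete} the $i$-th letter is to replace $\xi_{i-1},s_i,\xi_i$ by $\xi_{i-1}+\xi_i$. This restricts $f$ to $e_i=0$, so it preserves adaptedness. It does not change the weights to the right of $s_i$. If $\omega_i=0$, it changes none of the remaining weights.
\item For $\mu\in V$, we obtain $\bw+\mu$ by adding $\mu$ to $\xi_k$. This adds $\pair{\gamma_i,\mu}$ to $\omega_i$, where $\gamma_i$ is the coroot $s_k\cdots s_{i+1}\alpha_{s_i}^\vee$. If $\bw$ is adapted to $\sigma$, then $\bw+\mu$ is adapted to $\sigma+\sigma_\mu$.
\end{itemize}

\begin{lem}
\label{Lemma: existence}
Let $\sigma$ be a section on $[z,x]$.
Every reduced expression of an element $w\in[z,x]$ has a decoration adapted to $\sigma$.
\end{lem}

\begin{proof}
We use induction on $\ell(w)$, for all $z\leq w$ and all sections on $[z,w]$.
If $w=\id$, take $\xi_0=\sigma(\id)$.
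Otherwise let $s$ be the last letter of the expression.

When $u<us$ both lie in $[z,w]$, write $\sigma(u)-\sigma(us)=c(u)\,u\alpha_s$.
We claim that $c$ is constant.
By \cite[Theorem 2.5.5]{BB05}, $u$ is joined to $ws$ by a saturated chain of elements having $s$ as a right ascent.
So it suffices to compare $u$ with a cover $tu$ satisfying $tu<tus$.
Modulo $\alpha_t$ we have $\sigma(tu)\equiv\sigma(u)$, $\sigma(tus)\equiv\sigma(us)$ and $tu\alpha_s\equiv u\alpha_s$.
As $tu\neq us$, the root $u\alpha_s$ is not a multiple of $\alpha_t$.
Hence $c(tu)=c(u)$.

We may therefore choose $\xi\in V$ with $\pair{\alpha_s^\vee,\xi}=c(u)$ for all such $u$.
Then $\sigma-\sigma_\xi$ takes equal values at $u$ and $us$ whenever both lie in $[z,w]$.
Let $z'=\min(z,zs)$, so that $[z',w]=[z,w]\cup[z,w]s$ by the lifting property.
Extend $\sigma-\sigma_\xi$ to a function $\sigma'$ on $[z',w]$ with $\sigma'(u)=\sigma'(us)$.
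This is a section.
Indeed, if $u<tu$ lie in $[z',w]$ and $tu\neq us$, then $us<tus$, and one of the pairs $(u,tu)$ and $(us,tus)$ lies in $[z,w]$.

By induction, the expression without its last letter has a decoration adapted to the restriction of $\sigma'$ to $[z',ws]$.
Append $s,\xi$ to it.
If $w^{\be}\geq z$, then $f(\be)=\sigma'(w^{\be})+w^{\be}\xi=\sigma(w^{\be})$.
\end{proof}

\subsection{Examples of faces}

The following lemma is needed only to compare our theorems with earlier ones.
Its first part is a form of Dyer's theorem that covers span extreme rays \cite{Dye94}.

\begin{lem}
\label{Lemma: faces}
The following are faces of $[z,x]$:
\begin{enumerate}
\item $\{y,x\}$, whenever $y\geq z$ is covered by $x$;
\item $[z,x]\cap xW_I$ and $[z,x]\cap zW_I$, for any $I\subseteq S$;
\item $[z,y]$ for any $y\in[z,x]$, if $[z,x]$ is a lattice.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take a reduced expression $x=s_1\cdots s_k$, and suppose that $y$ is obtained by omitting $s_j$.
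Let $\gamma_i$ be the coroots attached to this expression, and $\gamma_i'$ (for $i\neq j$) those attached to the reduced expression of $y$.
Then $\gamma_i'\equiv\gamma_i$ modulo $\gamma_j$.
The coroots $\gamma_i'$, $\gamma_j$ and $y\gamma_j$ are positive, and each $y\gamma_i'$ is negative.
So for a suitable $a>0$, the vector $\mu=a\rho-y^{-1}\rho$ is zero on $\gamma_j$ and positive on every other $\gamma_i$.
Decorate the expression by $(0,\dots,0,\mu)$, so that $f(\be)=w^{\be}\mu$ and $\omega_i=\pair{\gamma_i,\mu}$.

Given $u\leq x$, put $u_k=u$ and $u_{i-1}=\min(u_i,u_is_i)$.
By the lifting property $u_0=\id$.
So there is an $\be$ with $w_i^{\be}=u_i$ for all $i$, and $w^{\be}_{i-1}\alpha_{s_i}$ is positive whenever $e_i=0$.
By (\ref{Equation: weights}) we get $\hgt(u\mu)\geq\hgt(x\mu)$, with equality only for $u\in\{y,x\}$.
Finally $y\mu=x\mu$, as $\omega_j=0$.

(2) Let $\pair{\alpha_s^\vee,\mu}$ be $0$ for $s\in I$ and $1$ otherwise.
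If $u<tu$, then $\hgt(u\mu)\geq\hgt(tu\mu)$, with equality exactly when $tu\in uW_I$.
Now use the sections $\pm\sigma_\mu$.

(3) For a section $\sigma$ and a cover $u<tu$, write $\sigma(tu)-\sigma(u)=\lambda(u,tu)\,\alpha_t$.
We use two facts from \cite{GG26}, applied to the inverse interval because that paper uses right labels.
First, if $\{u,a,b,w\}$ is an interval of length two and $\lambda(u,a)=0$, then $\lambda(a,w)$ and $\lambda(u,b)$ have the same sign \cite[Lemma 3.1]{GG26}.
Second, for each coatom $c$ of the lattice $[z,x]$ there is a section which is constant on $[z,c]$ and has $\lambda(u,a)>0$ for all covers $u<a$ with $u\leq c$ and $a\not\leq c$ \cite[Definition 3.3 and Lemma 3.5, applied to the intervals from $u$ to $x$]{GG26}.

Suppose that $u<w$ and that $\lambda(u,a)\geq0$ for all atoms $a$ of $[u,w]$.
We claim that $\hgt\sigma(w)\geq\hgt\sigma(u)$, and that this is strict if all the $\lambda(u,a)$ are positive.
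Choose $\tau\geq0$ maximal such that $\sigma+\tau\sigma_\rho$ still satisfies the hypothesis.
This section has $\lambda(u,a)=0$ for some atom $a$, so by the first fact it satisfies the hypothesis on $[a,w]$.
Induction on the length of the interval gives $\hgt\sigma(w)-\hgt\sigma(u)\geq\tau\hgt(u\rho-w\rho)$, and the claim follows from (\ref{Equation: rho}).

Applying the claim to $[w\wedge c,w]$ for $w\not\leq c$, the second fact shows that $[z,c]$ is a face.
A non-empty intersection of faces is a face, as one sees by adding the sections.
Every $y<x$ in $[z,x]$ is a meet of coatoms, so $[z,y]$ is a face.
\end{proof}

\section{Rouquier complexes and monotonicity}

We call a decorated expression \ldef{regular} if none of its weights is zero, and in that case we put
\[
F(\bw)=F_{s_1}^{\sgn\omega_1}\otimes\dots\otimes F_{s_k}^{\sgn\omega_k}.
\]
We shall show that $F(\bw)$ is perverse above $z$ whenever $\bw$ is adapted to a section, and control its support.
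Theorem \ref{Theorem: truncation} then follows from a suitable choice of section.
Throughout, \ldef{generic} means outside a finite union of affine hyperplanes.

\subsection{Passing to reduced expressions}

We start with two observations.
First, the terms of $F(\bw)$ are sums of shifts of Bott-Samelson bimodules for subexpressions.
So if no $\be$ has $w^{\be}\geq z$, then $F(\bw)\in\cD_0$, and the same is true for any other choice of exponents.

Second, let $\bw$ have product $w$ and decoration $(0,\dots,0,d\mu)$.
Here $d$ and all the letters lie in a standard parabolic subgroup $W_I$, and $\pair{\alpha_s^\vee,\mu}>0$ for $s\in I$.
Then
\begin{align}
\label{Equation: undecorated}
F(\bw)\otimes\Delta_d\cong\Delta_{wd}.
\end{align}
Indeed, put $u=s_{i+1}\cdots s_kd$.
Then $\omega_i>0$ if and only if $s_iu>u$, so $F_{s_i}^{\sgn\omega_i}\otimes\Delta_u\cong\Delta_{s_iu}$.

\begin{lem}
\label{Lemma: reduction}
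Let $\bw$ be adapted to $\sigma$, with product $w$.
Then there is a decorated reduced expression $\bw'$ for $w$, adapted to $\sigma$, such that $F(\bw+\mu)\equiv F(\bw'+\mu)\bmod\cD_0$ for generic $\mu$.
\end{lem}

\begin{proof}
If no $\be$ has $w^{\be}\geq z$, then any decorated reduced expression for $w$ will do, since both complexes lie in $\cD_0$.
Any expression can be made reduced by braid moves and by cancelling pairs of equal adjacent letters \cite[Theorem 3.3.1]{BB05}.
So it suffices to carry out one such move, assuming that some $\be$ has $w^{\be}\geq z$.

\smallskip
\noindent\emph{Cancellation.}
Suppose $s_i=s_{i+1}=s$, and choose $\be$ with $w^{\be}\geq z$.
Changing both $e_i$ and $e_{i+1}$ does not change $w^{\be}$, so it does not change $f(\be)$.
By (\ref{Equation: weights}) it changes $f(\be)$ by $\pm(\omega_i+\omega_{i+1})w^{\be}_{i-1}\alpha_s$.
Hence $\omega_i+\omega_{i+1}=0$, and the same holds for $\bw+\mu$.

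Replace $\xi_{i-1},s,\xi_i,s,\xi_{i+1}$ by $\xi_{i-1}+s\xi_i+\xi_{i+1}$.
This restricts $f$ to $e_i=e_{i+1}=1$ and preserves the remaining weights.
The result is therefore adapted to $\sigma$.
Its complex is isomorphic to the old one, also after adding $\mu$, because $F_s$ and $F_s^{-1}$ are inverse.

\smallskip
\noindent\emph{Braid moves.}
Suppose the letters in positions $a+1,\dots,a+n$ alternate between $s$ and $t$, where $n=m_{st}$.
Call the positions $a+2,\dots,a+n-1$ inner.
We first change the decoration, as follows.
Set $\xi_{a+1},\dots,\xi_{a+n-1}$ equal to zero.
Then $\omega_{a+1}$ and $\omega_{a+n}$ are the pairings of $\eta_{a+n}$ with the two simple coroots $\alpha_s^\vee,\alpha_t^\vee$, so we can adjust $\xi_{a+n}$ to restore their old values.
Finally adjust $\xi_a$ to restore $\eta_a$.
Now $\eta_0$ and all weights other than the inner ones are as before.
A direct calculation shows that the new weights satisfy
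\begin{align}
\label{Equation: recurrence}
\omega_{j-1}+\omega_{j+1}=2\cos(\pi/n)\,\omega_j\qquad\text{for all inner }j .
\end{align}

Call a position $j$ idle if no $\be$ with $e_j=0$ has $w^{\be}\geq z$.
If an inner letter is omitted, the subexpressions of the rest of the segment have as products exactly the elements below $s_{a+1}\cdots s_{a+n-2}$.
Hence either all inner positions are idle, or none is.

Suppose they are all idle.
By (\ref{Equation: weights}), we have not changed $f(\be)$ for any $\be$ with $w^{\be}\geq z$, so the new decoration is adapted to $\sigma$.
By Lemma \ref{Lemma: sign change} and the first observation above, changing the exponent of an idle letter does not change the complex modulo $\cD_0$.

Suppose none is idle.
For an inner $j$, choose $\be$ with $e_j=0$ and $w^{\be}\geq z$, and change both $e_{j-1}$ and $e_{j+1}$.
This preserves $w^{\be}$.
For the old decoration, (\ref{Equation: weights}) shows that it changes $f(\be)$ by
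\[
\pm\bigl(\omega_{j-1}+\omega_{j+1}-2\cos(\pi/n)\,\omega_j\bigr)\,w^{\be}_{j-2}\alpha_{s_{j-1}} .
\]
So the old weights also satisfy (\ref{Equation: recurrence}).
A solution of (\ref{Equation: recurrence}) is determined by its two end values, because $\sin((n-1)\pi/n)\neq0$.
Thus no weight has changed.

In either case we may assume that $\xi_{a+1}=\dots=\xi_{a+n-1}=0$.
Now exchange $s$ and $t$ in the segment, keeping the decoration.
The weights outside the segment are unchanged.
The value $f(\be)$ depends on $e_{a+1},\dots,e_{a+n}$ only through the product of the chosen letters, and the two segments have the same set of such products.
So the new expression is adapted to $\sigma$.
For generic $\mu$, the vector $\eta_{a+n}$ of $\bw+\mu$ lies on no wall of the finite group generated by $s$ and $t$.
Then (\ref{Equation: undecorated}), with $I=\{s,t\}$, shows that the two segments give isomorphic complexes.
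\end{proof}

\subsection{Wall-crossing}

The following proposition is the heart of the argument.

\begin{prop}
\label{Proposition: wall-crossing}
Let $\bw$ be regular and adapted to a section $\sigma$ on $[z,x]$, and let $w$ be its product.
If $w\not\geq z$, then $F(\bw)\in\cD_0$.
If $w\geq z$, then:
\begin{enumerate}
\item $F(\bw)$ is perverse above $z$;
\item $F(\bw)\equiv\Delta_w\bmod\pair{\cD_0,\ \Delta_u\mid z\leq u<w,\ \hgt\sigma(u)\leq\hgt\sigma(w)}$;
\item $F(\bw)\equiv\nabla_w\bmod\pair{\cD_0,\ \nabla_u\mid z\leq u<w,\ \hgt\sigma(u)\geq\hgt\sigma(w)}$.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $\ell(w)$, for all sections at once.
For small $\mu$, replacing $\bw$ and $\sigma$ by $\bw+\mu$ and $\sigma+\sigma_\mu$ does not change $F(\bw)$.
It also preserves strict inequalities between heights, so it can only shrink the subcategories in (2) and (3).
By Lemma \ref{Lemma: reduction}, we may therefore assume that $\bw$ is reduced.
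The case $w\not\geq z$ is then clear, so let $w\geq z$.

The $\gamma_i$ are now distinct positive coroots.
After a further small perturbation we may assume that the non-zero numbers
\[
\tau_i=-\omega_i/\pair{\gamma_i,\rho}
\]
are distinct.
For $\tau\in\R$ different from all the $\tau_i$, put $F_\tau=F(\bw+\tau\rho)$.
The $i$-th letter has exponent $+1$ in $F_\tau$ if $\tau>\tau_i$, and $-1$ if $\tau<\tau_i$.
Thus
\[
F_0=F(\bw),\qquad F_\tau=\Delta_w\text{ for }\tau\gg0,\qquad F_\tau=\nabla_w\text{ for }\tau\ll0 .
\]

The only zero weight of $\bw+\tau_i\rho$ is the $i$-th.
Deleting that letter gives a regular decorated expression $\bw_i$, adapted to $\sigma_i:=\sigma+\tau_i\sigma_\rho$, whose product $w_i$ satisfies $w_i<w$.
The remaining weights are unchanged by the deletion.
So the complexes $F_\tau$ for $\tau$ just above and just below $\tau_i$ are the complexes $F^+$ and $F^-$ of Lemma \ref{Lemma: sign change}, with $G=F(\bw_i)$.

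By induction each $F(\bw_i)$ is perverse above $z$.
Starting from $\Delta_w$ and decreasing $\tau$, Lemma \ref{Lemma: sign change} shows that every $F_\tau$ lies in $\cT^{\leq0}$.
Starting from $\nabla_w$ and increasing $\tau$, it shows that every $F_\tau$ lies in $\cT^{\geq0}$.
This proves (1).

The same lemma gives $F_0\equiv\Delta_w\bmod\pair{F(\bw_i)\mid\tau_i>0}$.
If $w_i\not\geq z$, then $F(\bw_i)\in\cD_0$.
Otherwise $\sigma_i(w_i)=\sigma_i(w)$ by (\ref{Equation: weights}), because the deleted letter had weight zero.
By induction, $F(\bw_i)$ then lies in the subcategory generated by $\cD_0$ and the $\Delta_u$ with $z\leq u\leq w_i$ and $\hgt\sigma_i(u)\leq\hgt\sigma_i(w)$.
For such $u$, and $\tau_i>0$, we obtain from (\ref{Equation: rho}) that
\[
\hgt\sigma(u)-\hgt\sigma(w)\leq\tau_i\hgt(w\rho-u\rho)<0 .
\]
This proves (2).

Similarly $F_0\equiv\nabla_w\bmod\pair{F(\bw_i)\mid\tau_i<0}$.
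By induction, the $\nabla_u$ with $u\geq z$ that are needed to generate $F(\bw_i)$ satisfy $u\leq w_i$ and $\hgt\sigma_i(u)\geq\hgt\sigma_i(w)$.
For $\tau_i<0$ this gives $\hgt\sigma(u)-\hgt\sigma(w)\geq\tau_i\hgt(w\rho-u\rho)>0$, which proves (3).
\end{proof}

\begin{rem}
Take $z=\id$ and $\sigma=\sigma_\mu$.
Then (1) says that the Rouquier complex of a Mikado braid is perverse whenever its biclosed set is cut out by a linear half-space.
Gobet \cite{Gob17} proved perversity for inversion sets and their complements, and left the case of a general biclosed set open.
\end{rem}

\subsection{Inverse polynomials}

We can now show that extension by zero from a face preserves perversity above $z$.
The second step of the proof truncates $\Delta_w$, as in \cite{GXZ26}.

\begin{prop}
\label{Proposition: extension by zero}
Suppose $[y,x]$ is a face of $[z,x]$, and let $\Lambda=\{u\mid u\not\geq y\}$.
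Then $\sL_\Lambda B_w$ is perverse above $z$ for every $w\leq x$.
\end{prop}

\begin{proof}
Write $\sL=\sL_\Lambda$ and $\sR=\sR_\Lambda$, and note that $\cD_0\subseteq\cD_\Lambda$.
We first show that $\sL\nabla_w$ is perverse above $z$ for $w\in[y,x]$.

Let $\hgt\circ\,\sigma$ attain its minimum exactly on $[y,x]$, and put $\sigma'=\sigma-\epsilon\sigma_\rho$ for small generic $\epsilon>0$.
By (\ref{Equation: rho}), for $z\leq u<w$ we have
\[
\hgt\sigma'(u)<\hgt\sigma'(w)\ \text{ if }u\geq y,
\qquad\qquad
\hgt\sigma'(u)>\hgt\sigma'(w)\ \text{ if }u\not\geq y .
\]
By Lemma \ref{Lemma: existence} there is a decorated reduced expression $\bw$ for $w$ adapted to $\sigma$.
Apply Proposition \ref{Proposition: wall-crossing} to $\bw-\epsilon\rho$ and $\sigma'$, and put $X=F(\bw-\epsilon\rho)$.
Part (2) gives $X\in\pair{\cD_0,\ \Delta_u\mid u\geq y}$.
Hence $\sR X\in\cD_0$, and so $\sL X\equiv X\bmod\cD_0$.
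Part (3) gives $X\equiv\nabla_w\bmod\cD_\Lambda$, and so $\sL X\cong\sL\nabla_w$.
By part (1), $\sL\nabla_w$ is therefore perverse above $z$.

We now prove the proposition by induction on $\ell(w)$.
If $w\not\geq y$, then $\sL B_w=0$.
Otherwise (A) provides distinguished triangles
\[
\Delta_w\to B_w\to K[1]\to\Delta_w[1],
\qquad\qquad
K'[-1]\to B_w\to\nabla_w\to K',
\]
where $K$ and $K'$ are iterated extensions of objects $B_u(i)[-i]$ with $u<w$.
By induction, $\sL K$ and $\sL K'$ are perverse above $z$.
Since $\sL\Delta_w=\Delta_w$, the first triangle gives $\sL B_w\in\cT^{\leq0}$.
The second gives $\sL B_w\in\cT^{\geq0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem: truncation}(1)]
We have $[\sL_\Lambda B_w]=\sum_{p\in[y,x]}h_{p,w}\delta_p$, and the coefficient of $b_u$ in this element is $(-1)^{\ell(w)-\ell(u)}N_{u,w}$.
By Proposition \ref{Proposition: extension by zero} and (\ref{Equation: character}), it also equals $\sum_k(-v)^k\dim H^k_{u,k}(\sL_\Lambda B_w)$.
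Every exponent in $N_{u,w}$ has the parity of $\ell(w)-\ell(u)$.
Hence $N_{u,w}=\sum_kv^k\dim H^k_{u,k}(\sL_\Lambda B_w)\succeq0$.
\end{proof}

\subsection{Ordinary polynomials}

For the second half of the theorem we filter a Bott-Samelson bimodule by the complexes $F(\bw)$, in the spirit of the twisted filtrations of \cite{Gob17}.
By a \ldef{subword} of a decorated expression we mean the result of deleting some of its letters.

\begin{lem}
\label{Lemma: filtration}
Suppose that every subword of $\bw=(\xi_0,s_1,\dots,s_k,\xi_k)$ is regular.
Then $B_{s_1}\otimes\dots\otimes B_{s_k}$ is an iterated extension of objects $F(\bw')(n)$, with $\bw'$ a subword of $\bw$ and $n\in\Z$.
\end{lem}

\begin{proof}
By (\ref{Equation: triangles}), for either sign, $B_s$ is an extension of $F_s^{\pm1}$ and $R(\pm1)$.
Expand the factors $B_{s_i}$ in this way from right to left.
The weight of $s_i$ in a subword depends only on which letters to its right are retained.
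These have been chosen by the time we reach $B_{s_i}$, so we may use the sign of that weight.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem: truncation}(2)]
Let $\Lambda$ be the lower set $\{p\mid p\leq y\text{ or }p\not\geq z\}$, and write $\sR=\sR_\Lambda$.
Fix a reduced expression for $w$, and let $B$ be its Bott-Samelson bimodule.
We claim that $H^i_{u,k}(\sR B)=0$ for all $u\geq z$ and $i\neq0$.

First decorate the expression by $(0,\dots,0,\rho)$.
By (\ref{Equation: undecorated}) and Lemma \ref{Lemma: filtration}, $B$ is an iterated extension of objects $\Delta_p(n)$.
Each $\sR\Delta_p$ is $\Delta_p$ or $0$, so (A) gives the claim for $i<0$.

Next, changing the sign of the section defining the face, let $\hgt\circ\,\sigma$ attain its \emph{maximum} exactly on $[z,y]$.
Let $\bw$ be a decoration adapted to $\sigma$.
For small generic $\epsilon>0$, every subword $\bw'$ of $\bw-\epsilon\rho$ is regular and adapted to $\sigma'=\sigma-\epsilon\sigma_\rho$.
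The function $\hgt\circ\,\sigma'$ is strictly increasing on the poset $[z,y]$, and its values there exceed its values on the rest of $[z,x]$.
Let $p$ be the product of $\bw'$, and apply Proposition \ref{Proposition: wall-crossing}.
\begin{itemize}
\item If $p\not\geq z$, then $\sR F(\bw')\in\cD_0$.
\item If $p\geq z$ and $p\not\leq y$, then part (2) gives $F(\bw')\in\pair{\cD_0,\ \Delta_q\mid q\notin\Lambda}$. So again $\sR F(\bw')\in\cD_0$.
\item If $p\in[z,y]$, then part (3) gives $F(\bw')\equiv\nabla_p\bmod\cD_0$. So $\sR F(\bw')\equiv\nabla_p\bmod\cD_0$.
\end{itemize}
By (A) and Lemma \ref{Lemma: filtration}, the claim holds for $i>0$.

As $B_w$ is a direct summand of $B$, the claim also holds for $\sR B_w$.
By (\ref{Equation: character}), for $u\geq z$ the coefficient of $b_u$ in $[\sR B_w]=\sum_{p\in\Lambda}h_{p,w}\delta_p$ is non-negative.
This coefficient is $N'_{u,w}$.
\end{proof}

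\section{Joins}

We now prove Theorem \ref{Theorem: joins}.
The first assertion comes from leading coefficients, and the second from an explicit example.

\begin{proof}[Proof of Theorem \ref{Theorem: joins}]
Fix $u\in[z,x]$.
The degree of $N_{u,w}$ is at most $\ell(w)-\ell(u)$.
Let $\nu_w\in\Z_{\geq0}$ be its coefficient in that degree.
For $p\in[y,x]$, take the coefficient of $v^{\ell(p)-\ell(u)}$ in (\ref{Equation: expansion}).
This shows that $\sum_{y\leq w\leq p}\nu_w$ is $1$ if $p\geq u$, and $0$ otherwise.
Taking $p=x$, exactly one $w$ has $\nu_w\neq0$.
Then $p\geq u$ if and only if $p\geq w$, so $w$ is the join of $y$ and $u$.

For the example, let $W$ be the free product of the symmetric group $\mathfrak{S}_4$, with its usual generators $s_1,s_2,s_3$, and a group of order two generated by $r$.
Let $K=\{\id,s_1,s_3,s_1s_3\}$ and $g=s_2s_1s_3s_2$, and put
\[
z=\id,\qquad y=g\,r\,g,\qquad x=g\,r\,s_1s_3\,r\,g .
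\]
We use the following facts in $\mathfrak{S}_4$.
The elements above $g=3412$ form the coset $Kg=gK$, whose top element is the longest element $w_0=gs_1s_3$.
Also, every common lower bound of $3421$ and $4312$ is below $g$.
So for each $b\in\mathfrak{S}_4$ there is a least $k\in K$ with $b\leq kg$.

By the subword property, an element $u\leq x$ has one of the three forms below.
Comparing these forms with $y$ shows that $[y,x]$ consists of the elements $gwg$ with $w\in[r,\,rs_1s_3r]$, and that it is isomorphic to this interval.
In each case the join of $u$ and $y$ exists.
\begin{itemize}
\item $u\in\mathfrak{S}_4$. Then $u\leq w_0\leq y$, so the join is $y$.
\item $u=arb$, where $a,b\in\mathfrak{S}_4$ and at least one of them is below $g$. By symmetry suppose $a\leq g$, and let $k\in K$ be least with $b\leq kg$. Then $u\leq gwg$ if and only if $w\geq rk$, so the join is $g\,rk\,g$.
\item $u=a\,rkr\,b$, where $a,b\leq g$ and $\id\neq k\in K$. Then $u\leq gwg$ if and only if $w\geq rkr$, so the join is $g\,rkr\,g$.
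\end{itemize}

The interval $[r,\,rs_1s_3r]$ has length three.
Its atoms are $s_1r$, $s_3r$, $rs_1$, $rs_3$, and its coatoms are $s_1s_3r$, $rs_1s_3$, $rs_1r$, $rs_3r$.
It is the face lattice of a square, as is $[s_2,g]$.
The Kazhdan-Lusztig polynomials of a lattice interval depend only on the poset \cite{Bre94}, so $h^{y,x}=h^{s_2,g}=v^3+v$.
Therefore $h^{z,y}h^{y,x}=v^{12}+v^{10}$, whereas $h^{z,x}=v^{12}$.
\end{proof}

\section{Parabolic Kazhdan-Lusztig polynomials}

Finally, we transfer Theorem \ref{Theorem: product} to parabolic inverse polynomials.
Fix $I\subseteq S$, and let ${}^IW$ be the set of minimal representatives of $W_I\backslash W$.
The spherical module has a standard basis $\{\delta_u^I\}$ and a Kazhdan-Lusztig basis $\{c_u\}$, indexed by ${}^IW$.
As in \cite{Soe97,Bai24}, write
\[
c_w=\sum_u m_{u,w}\,\delta^I_u,
\qquad\qquad
\delta_w^I=\sum_u(-1)^{\ell(w)-\ell(u)}\,m^{u,w}\,c_u ,
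\]
and define $n^{u,w}$ in the same way from the antispherical module.
Baine observed that monotonicity fails for the $m^{u,w}$ in general.
The second part of the next result shows that it holds along those covers which give a face.

\begin{cor}
Let $z\leq y\leq x$ be elements of ${}^IW$.
\begin{enumerate}
\item If $[y,x]$ is a face of the interval $[z,x]$ of $W$, then $n^{z,y}\,n^{y,x}\preceq n^{z,x}$.
\item Suppose $W_I$ is finite, with longest element $w_I$. If $[y,w_Ix]$ is a face of $[z,w_Ix]$, then $m^{z,y}\,m^{y,x}\preceq m^{z,x}$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) follows from Theorem \ref{Theorem: product}, since $n^{u,w}=h^{u,w}$ for $u,w\in{}^IW$ \cite[Proposition 3.7]{Soe97}.

For (2), the map $\delta^I_u\mapsto b_{w_I}\delta_u$ embeds the spherical module in $H$ and sends $c_u$ to $b_{w_Iu}$ \cite[Proposition 3.4]{Soe97}.
For $a\in W_I$ and $u\in{}^IW$, we have $au\geq y$ if and only if $u\geq y$.
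So for $w\in{}^IW\cap[y,x]$, the element $\sum_{p\geq y}h_{p,w_Iw}\delta_p$ is the image of $\sum_{u\geq y}m_{u,w}\delta_u^I$.
Comparing coefficients of $b_{w_Iz}$, and applying Theorem \ref{Theorem: truncation}(1) to the face $[y,w_Ix]$, gives
\[
\sum_{u\in{}^IW\cap[y,x]}(-1)^{\ell(w)-\ell(u)}\,m^{z,u}\,m_{u,w}=N_{w_Iz,\,w_Iw}\succeq0 .
\]
Inverting, $m^{z,x}=\sum_wN_{w_Iz,\,w_Iw}\,m^{w,x}$.
The $m^{w,x}$ have non-negative coefficients \cite{Pat19}, and the term with $w=y$ is $m^{z,y}m^{y,x}$.
\end{proof}

\end{document}
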